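\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\T{\mathbb T}
\def\bk{\mathbf k}
\def\cH{\mathcal H}
\def\cK{\mathcal K}
\def\cR{\mathcal R}
\def\cS{\mathcal S}
\def\si{\sup_\alpha\inf_\beta}

\title{Finite difference schemes of arbitrary order for Isaacs equations: convergence without monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Monotone schemes converge to viscosity solutions, but their order is at most two. For uniformly elliptic Isaacs equations on the torus, in any dimension and for any ellipticity ratio, we construct schemes of arbitrary order whose stencil does not depend on the mesh size. They are uniquely solvable and stable in the maximum norm, they converge to the viscosity solution, and they attain their order when it is smooth. No convexity, Cordes condition or filter is used. We also show that no single difference formula of order higher than two works for all equations. For degenerate evolution equations, a wider stencil gives stability, convergence and arbitrary order. In the first order case, the high order persists along the smooth characteristics of a non-smooth solution.
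\end{abstract}

\noindent{\bf AMS Classification subjects}: 65N06; 65N12; 65M12; 35D40; 49L25.

\medskip
\noindent{\bf Keywords}: Isaacs equation; viscosity solution; non-monotone scheme; non-local operator; discrete Harnack inequality.

\section{Introduction}

This paper concerns the numerical approximation of the Isaacs equation
\begin{equation}\label{eq}
cu=F[u]\ \text{ in }\T^d,\qquad F[u](x):=\si\big\{L^{\alpha\beta}u(x)+f^{\alpha\beta}(x)\big\},
\end{equation}
where $c>0$ and
$$L^{\alpha\beta}u=\mathrm{Tr}\big(a^{\alpha\beta}(x)D^2u\big)+b^{\alpha\beta}(x)\cdot Du .$$
It is the dynamic programming equation of a zero-sum stochastic differential game. In general $F$ is neither convex nor differentiable, and $u$ is only a viscosity solution.

A finite difference scheme with mesh size $h$ replaces each $L^{\alpha\beta}$ by an operator $\sum_z\pi_z(x)(v(x+z)-v(x))$. It is \emph{monotone} if all the weights $\pi_z$ are non-negative. Three properties are desirable:

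\smallskip
(a) convergence to the viscosity solution, with no assumption on its regularity;

(b) stability: in the maximum norm, errors are bounded by residuals, uniformly in $h$;

(c) an error $O(h^p)$, with $p>2$ prescribed, whenever the solution is smooth.

\smallskip\noindent
Consistent monotone schemes satisfy (a) and (b), by the theory of Barles and Souganidis \cite{BS}, but their order is at most two \cite{Ob}. With weights of both signs the usual discrete maximum principle is lost. As far as we know, it has remained open whether (a)--(c) can hold together for \eqref{eq} in general; see \cite{NSZ} for a survey of the field.

Several partial answers exist. Filtered schemes \cite{FO,BPR1} return to a monotone scheme wherever a high order one departs too far from it. They satisfy (a) and are consistent to high order, but without (b) their general error bounds are those of the monotone scheme. High order Galerkin methods are known to converge under the Cordes condition \cite{SS,KS}, which restricts the anisotropy when $d\ge3$. Strang's argument \cite{St} needs a smooth nonlinearity and a smooth solution. The convergence results for residual minimization in \cite{Na} need a classical solution. The non-monotone scheme of \cite{FL} has order at most two. The stability of BDF2 for fully nonlinear equations is proved in \cite{BPR2} in dimension one. Most recently, Basti and Camilli \cite{BC} replaced monotonicity by a local comparison hypothesis, and verified it for two one-dimensional schemes, one of them for Isaacs equations.

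We obtain (a)--(c) for every $p$, every dimension and every ellipticity ratio (Theorem \ref{main}). The method comes from Hamad\`ene's work \cite{Ha} on integral-partial differential equations with a non-monotone non-local term; see also \cite{HM}. There, that term is not transferred to the test function. It is kept on the solution, controlled through a local bound on the increments of the solution, and treated as a source in a monotone problem. We write our difference operators as $M_h+B_h$, where $M_h$ is monotone and $B_h$ is a non-local operator with a signed kernel, and we treat $B_h$ in the same way.

Two facts make this possible. First, the truncation error of $M_h$ can be cancelled with grid points at distance of order $Rh$, where $R$ is a large fixed integer. The weights of $B_h$ then have a second moment of size only $R^{-2}$. Second, near a point where a test function touches the discrete solution, the gap between them obeys a Harnack inequality at scale $Rh$, despite the negative weights. This supplies the bound on the increments.

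The correction $B_h$ is a form of defect correction \cite{Ste}. That negative weights need not destroy the maximum principle was observed, for particular linear schemes, in \cite{BH,Lo}. The two scales used in Section 5 have a precedent in the spectral viscosity method \cite{Ta}, which Lepsky \cite{Le} applied to first order Hamilton--Jacobi equations.

Section 2 gives the assumptions, the known results we use, and the scheme. Section 3 contains the estimates and Section 4 the main theorem. Section 5 treats degenerate evolution equations and accuracy in the presence of singularities. The Appendix shows that the stencil must depend on the equation.

\section{Framework and state of the art}

Functions on $\T^d$ are identified with $\Z^d$-periodic functions on $\R^d$. We use the following notation:

\noindent(i) $|x|$ is the maximum norm of $x$, $|x|_2$ is its Euclidean norm, and $\|v\|$ is the supremum norm of a function $v$, taken over the grid if $v$ is only defined there;

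\noindent(ii) $h=1/N$ with $N\in\mathbb N$, $G_h=h\Z^d$, and $Q_r(x)=\{z\in G_h:|z-x|\le r\}$; a \emph{grid function} is a periodic real function on $G_h$;

\noindent(iii) $\theta=(\alpha,\beta)$, where $\alpha$ and $\beta$ range over arbitrary non-empty sets.

\medskip
\noindent{\bf (H1)}: $a^\theta=\sigma^\theta(\sigma^\theta)^\top$ with $\sigma^\theta$ a $d\times d$ matrix, and $\sigma^\theta,b^\theta,f^\theta$ are periodic, bounded and Lipschitz, uniformly in $\theta$. We set $b_0=\sup_{\theta,x}|b^\theta(x)|$.

\medskip
\noindent{\bf (H2)}: $\lambda I\le a^\theta(x)\le\Lambda I$ for some constants $0<\lambda\le\Lambda$.

\medskip
We assume both until the end of Section 4, and we rely on three known results.

\begin{prop}[\cite{CIL}]\label{comp}
Every upper semicontinuous periodic viscosity subsolution of \eqref{eq} lies below every lower semicontinuous periodic supersolution. The equation has a unique continuous periodic viscosity solution $u$.
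\end{prop}

\begin{prop}[\cite{MW,KT2}]\label{dec}
There are a finite set $Y\subset\Z^d\setminus\{0\}$ containing the coordinate vectors $e_1,\dots,e_d$, and a number $\kappa\in(0,1)$, both depending only on $d,\lambda,\Lambda$, such that every symmetric matrix $a$ with $\lambda I\le a\le\Lambda I$ can be written $a=\sum_{y\in Y}a_y\,yy^\top$ with $a_y\in[\kappa,1/\kappa]$.
\end{prop}

Let $\cK=[\kappa,1/\kappa]^Y\times[-b_0,b_0]^d$. For $\bk=((a_y),b)\in\cK$ put
\begin{align*}
L^\bk v&=\sum_{y\in Y}a_y\,y^\top D^2v\,y+b\cdot Dv,\\
A^\bk_hv(x)&=\sum_{y\in Y}a_y\frac{v(x+hy)+v(x-hy)-2v(x)}{h^2},\\
M^\bk_hv(x)&=A_h^\bk v(x)+\sum_{i=1}^db_i\frac{v(x+he_i)-v(x-he_i)}{2h}.
\end{align*}
The operator $M_h^\bk$ is monotone when $b_0h\le2\kappa$. If $\bk$ is a map from $G_h$ to $\cK$, these operators are evaluated at $x$ with the coefficients $\bk(x)$.

\begin{prop}[Discrete Harnack inequality, \cite{KT1,La}]\label{har}
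There are $C_0\ge1$ and integers $\nu,r_0\ge1$, depending only on $d,Y,\kappa$, with the following property. Let $\bk:G_h\to\cK$ be arbitrary and $r\ge r_0h$. If $W:G_h\to[0,\infty)$ satisfies $A_h^\bk W=0$ on $Q_{\nu r}(x)$, then $\max_{Q_r(x)}W\le C_0W(x)$.
\end{prop}

\begin{rem}\rm
We may assume $r_0\ge\max_Y|y|$. After enlarging $C_0$, every $W\ge0$ satisfies
\begin{equation}\label{har2}
\max_{Q_r(x)}W\le C_0\Big(W(x)+r^2\max_{Q_{\nu r}(x)}|A_h^\bk W|\Big),\qquad r\ge r_0h .
\end{equation}
Indeed, let $W_0$ solve $A_h^\bk W_0=0$ in $Q_{\nu r}(x)$ and equal $W$ outside. The maximum principle for $A_h^\bk$ gives $W_0\ge0$. Since $A_h^\bk|\cdot-x|_2^2\ge2\kappa$, it also gives
$$|W-W_0|\le\frac{d(\nu+1)^2r^2}{2\kappa}\max_{Q_{\nu r}(x)}|A_h^\bk W|.$$
Now apply Proposition \ref{har} to $W_0$.
\end{rem}

We can now define the scheme. Fix integers $m\ge2$ and $R\ge r_0$, and set $H=Rh$. Let $P_xv$ be the polynomial of degree at most $2m$ in each variable which equals $v$ at the points $x+Hj$, $j\in\Z^d$, $|j|\le m$. Define
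\begin{equation}\label{defB}
B_h^\bk v(x)=\big(L^\bk-M_h^\bk\big)(P_xv)(x),\qquad L_h^\bk=M_h^\bk+B_h^\bk .
\end{equation}
Thus the exact operator acts on $P_xv$, and the monotone one acts on the remainder $v-P_xv$. For each $\theta$ and $x$, choose $\bk(\theta,x)\in\cK$, periodic in $x$, which represents $(a^\theta(x),b^\theta(x))$ as in Proposition \ref{dec}. The scheme is
\begin{equation}\label{sch}
cu_h=F_h[u_h]\ \text{ on }G_h,\qquad F_h[v](x):=\si\big\{L_h^{\bk(\theta,x)}v(x)+f^\theta(x)\big\}.
\end{equation}
In units of $h$, its stencil does not depend on $h$.

For example, if $m=2$, the derivative $v''$ is replaced by
$$\frac{\delta_h^2v}{h^2}-\frac{h^2}{12}\,\frac{\delta_H^2\delta_H^2v}{H^4},\qquad \delta^2_hv(x):=v(x+h)+v(x-h)-2v(x).$$
For $R=1$ this would be the classical five-point formula of order four.

\section{Estimates and properties}

In this section $h$ is small enough that $b_0H\le1$ and $b_0h\le2\kappa$.

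\begin{lemma}\label{cons}
(i) $B_h^\bk$ annihilates constants, and there is $C_1=C_1(d,\lambda,\Lambda,m)$ such that
\begin{equation}\label{Bbound}
|B_h^\bk v(x)|\le C_1R^{-2}H^{-2}\max_{Q_{mH}(x)}|v|.
\end{equation}
(ii) If $0<s\le2m-1$ and $\varphi\in C^{2+s}(\T^d)$, then $\|F_h[\varphi]-F[\varphi]\|\le Ch^s\|\varphi\|_{C^{2+s}}$, where $C$ depends only on $d,\lambda,\Lambda,m,R$.
\end{lemma}

\begin{proof}
(i) The first claim is clear. By Taylor's formula,
$$|(L^\bk-M_h^\bk)\psi(x)|\le Ch^2\max_{|z-x|\le H}\big(|D^4\psi(z)|+b_0|D^3\psi(z)|\big).$$
By scaling, $|D^iP_xv|\le CH^{-i}\max_{Q_{mH}(x)}|v|$ on this cube. Since $b_0H\le1$ and $h^2H^{-4}=R^{-2}H^{-2}$, we get \eqref{Bbound}.

(ii) Let $\Pi$ be the Taylor polynomial of $\varphi$ at $x$ of degree $\lceil s\rceil+1$, which lies between $2$ and $2m$. Then $P_x\Pi=\Pi$, so $L_h^\bk\Pi(x)=L^\bk\Pi(x)=L^\bk\varphi(x)$. On the stencil, $|\varphi-\Pi|\le Ch^{2+s}\|\varphi\|_{C^{2+s}}$. The absolute values of the weights of $L_h^\bk$ sum to at most $Ch^{-2}$, which gives the claim.
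\end{proof}

\begin{lemma}\label{lin}
For any grid functions $v,v'$ there is $\bk:G_h\to\cK$ such that $F_h[v]-F_h[v']=L_h^\bk(v-v')$.
\end{lemma}

\begin{proof}
At a point $x$, the left-hand side lies between the infimum and the supremum over $\theta$ of $L_h^{\bk(\theta,x)}(v-v')(x)$. The map $\bk\mapsto L_h^\bk(v-v')(x)$ is linear, so it sends the compact convex set $\cK$ onto a compact interval.
\end{proof}

The next result replaces monotonicity. Set $q=1/(4C_0)$. For a bounded function $g$ on $G_h$ define
$$[g]_x=\sup_{j\in\mathbb N\cup\{0\}}\ q^j\max_{Q_{jmH}(x)}|g| .$$
This is a norm, it is at most $\|g\|$, and it gives little weight to points far from $x$.

\begin{prop}\label{key}
There are $R_0$ and $C_2$, depending only on $d,\lambda,\Lambda,m$, and for each $R\ge R_0$ there is $h_0>0$, such that the following holds for $h\le h_0$. Let $\bk:G_h\to\cK$ be arbitrary, let $W\ge0$ be a grid function with $W(x_0)=0$, and let $\gamma=L_h^\bk W$. Then
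\begin{equation}\label{keyeq}
[W]_{x_0}\le C_2H^2[\gamma]_{x_0}\qquad\text{and}\qquad\gamma(x_0)\ge-\tfrac14[\gamma]_{x_0}.
\end{equation}
\end{prop}

\begin{proof}
\underline{Step 1}: The increments of $W$.

Let $r=mH$. We regard $B_h^\bk W$ and the first order part of $M_h^\bk W$ as sources. By \eqref{Bbound}, for every $x\in G_h$,
$$|A_h^\bk W(x)|\le|\gamma(x)|+\varepsilon r^{-2}\max_{Q_r(x)}W,\qquad\varepsilon:=C_1m^2R^{-2}+db_0m^2R^2h .$$
Take $R$ large, and then $h$ small, so that $\varepsilon\le q^{\nu+1}$.

Let $W_j$ and $\gamma_j$ be the maxima of $W$ and $|\gamma|$ over $Q_{jr}(x_0)$. Each point of $Q_{(j+1)r}(x_0)$ belongs to $Q_r(x)$ for some $x\in Q_{jr}(x_0)$. Hence \eqref{har2} gives
$$W_{j+1}\le C_0\big(W_j+r^2\gamma_{j+\nu}+\varepsilon W_{j+\nu+1}\big),\qquad j\ge0 .$$
Multiplying by $q^{j+1}$, we obtain
$$q^{j+1}W_{j+1}\le\big(C_0q+C_0\varepsilon q^{-\nu}\big)[W]_{x_0}+C_0q^{1-\nu}r^2[\gamma]_{x_0}.$$
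The coefficient of $[W]_{x_0}$ is at most $2C_0q=1/2$. Moreover $W_0=0$, and $[W]_{x_0}$ is finite because $W$ is bounded. Taking the supremum over $j$ gives the first inequality, with $C_2=2C_0q^{1-\nu}m^2$.

\medskip
\noindent\underline{Step 2}: The non-monotone term.

By \eqref{Bbound} and Step 1,
$$|B_h^\bk W(x_0)|\le C_1R^{-2}H^{-2}q^{-1}[W]_{x_0}\le C_1C_2q^{-1}R^{-2}[\gamma]_{x_0}.$$
Since $C_2$ does not depend on $R$, this is at most $\frac14[\gamma]_{x_0}$ once $R_0$ is large enough. Finally $M_h^\bk W(x_0)\ge0$, because $M_h^\bk$ is monotone and $x_0$ is a minimum point of $W$. The second inequality follows.
\end{proof}

\begin{prop}\label{stab}
For $R\ge R_0$, $h\le h_0$ and any grid functions $v,v'$,
\begin{equation}\label{stabeq}
c\|v-v'\|\le2\big\|(cv-F_h[v])-(cv'-F_h[v'])\big\| .
\end{equation}
\end{prop}

\begin{proof}
Let $w=v-v'$, and let $\rho$ be the function inside the norm on the right. By Lemma \ref{lin}, $\rho=cw-L_h^\bk w$ for some $\bk$. Exchanging $v$ and $v'$ if necessary, we may assume $\|w\|=w(x_0)$. Apply Proposition \ref{key} to $W=w(x_0)-w$, for which $\gamma=\rho-cw$. It gives
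$$\rho(x_0)-c\|w\|\ge-\tfrac14\big(\|\rho\|+c\|w\|\big),$$
and so $c\|w\|\le\frac53\|\rho\|$.
\end{proof}

\section{The main result}

\begin{thm}\label{main}
Assume (H1)--(H2). Let $m\ge2$ and $R\ge R_0(d,\lambda,\Lambda,m)$, and let $u$ be the viscosity solution of \eqref{eq}.
\begin{itemize}
\item[(i)] For $h\le h_0$ the scheme \eqref{sch} has a unique solution $u_h$, and every grid function $v$ satisfies $\|u_h-v\|\le\frac2c\|cv-F_h[v]\|$.
\item[(ii)] $\|u_h-u\|\to0$ as $h\to0$.
\item[(iii)] If $u\in C^{2+s}(\T^d)$ with $0<s\le2m-1$, then $\|u_h-u\|\le Ch^s\|u\|_{C^{2+s}}$, where $C$ depends only on $d,\lambda,\Lambda,m,R,c$.
\end{itemize}
\end{thm}

\begin{proof}
\underline{Step 1}: Existence, uniqueness and error bound.

The map $v\mapsto cv-F_h[v]$ sends the finite-dimensional space of grid functions continuously into itself. By \eqref{stabeq} it is injective and has closed range. By invariance of domain its range is also open, so it is bijective. Together with \eqref{stabeq}, this proves (i).

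Taking $v=0$ shows that $\|u_h\|$ is bounded uniformly in $h$. If $u\in C^{2+s}$, then $cu=F[u]$ holds classically. Taking $v=u$ and using Lemma \ref{cons}(ii) proves (iii).

\medskip
\noindent\underline{Step 2}: Convergence.

As in \cite{BS}, let $\overline u(x)$ and $\underline u(x)$ be the upper and lower limits of $u_h(z)$ as $h\to0$ and $z\to x$, $z\in G_h$. We show that $\overline u$ is a subsolution.

Let $\varphi\in C^\infty(\T^d)$ be such that $\overline u-\varphi$ has a strict global maximum on $\T^d$ at $\bar x$. Along a sequence $h\to0$ there are maximum points $x_h$ of $u_h-\varphi$ with $x_h\to\bar x$ and $u_h(x_h)\to\overline u(\bar x)$. Put
$$W=(u_h-\varphi)(x_h)-(u_h-\varphi),\qquad\gamma=F_h[\varphi]-cu_h .$$
Then $W\ge0$ and $W(x_h)=0$. By the scheme and Lemma \ref{lin},
$$\gamma=F_h[\varphi]-F_h[u_h]=L_h^\bk W$$
for some $\bk$. So Proposition \ref{key} applies.

We claim that $\gamma$ is almost constant near $x_h$. Below, $C$ may depend on $\varphi$ and $R$ but not on $h$. The function $\gamma$ differs from $F_h[\varphi]-c\varphi+cW$ by a constant. Also $F[\varphi]-c\varphi$ is Lipschitz by (H1), and $\|F_h[\varphi]-F[\varphi]\|\le Ch$. Therefore
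$$|\gamma(x)-\gamma(x_h)|\le C\big(h+|x-x_h|\big)+cW(x).$$
Since $\|\gamma\|\le C$, the first inequality in \eqref{keyeq} gives $[W]_{x_h}\le Ch^2$. As $\sup_jjq^j<\infty$, we obtain
$$[\gamma]_{x_h}\le|\gamma(x_h)|+Ch .$$
The second inequality in \eqref{keyeq} now reads $\gamma(x_h)\ge-\frac14|\gamma(x_h)|-Ch$, which forces $\gamma(x_h)\ge-2Ch$. In the limit, $c\overline u(\bar x)\le F[\varphi](\bar x)$.

For $\underline u$ we argue in the same way at minimum points, with
$$W=(u_h-\varphi)-(u_h-\varphi)(x_h),\qquad\gamma=cu_h-F_h[\varphi].$$
This shows that $\underline u$ is a supersolution. Proposition \ref{comp} gives $\overline u\le u\le\underline u$. Hence the three functions coincide, and the convergence is uniform by compactness of $\T^d$.
\end{proof}

The stencil in Theorem \ref{main} depends on the dimension and the ellipticity constants. Some dependence on the equation is unavoidable, even for constant diagonal coefficients. The next statement, proved in the Appendix, applies in particular to the classical five-point formula.

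\begin{prop}\label{cex}
Let $h^{-2}\sum_{|j|\le J}\pi_jv(x+jh)$, with $J$ and the $\pi_j$ fixed, be an approximation of $v''(x)$ of order higher than two. There are a dimension $d$ and a uniformly elliptic equation
\begin{equation}\label{cexeq}
u=\max_\alpha\min_\beta\Big\{\sum_{i=1}^da_i^{\alpha\beta}\partial_{ii}u+f^{\alpha\beta}\Big\}\quad\text{in }\T^d,
\end{equation}
with finitely many controls and constant coefficients, with the following property. Its viscosity solution is $u=0$, but the scheme that uses the given formula for each $\partial_{ii}$ has solutions with $|u_h|\equiv1$ along a sequence $h\to0$.
\end{prop}

\begin{rem}\rm
The threshold $R_0$ involves the Harnack constant, and we make no claim that it is small enough for practical use. We do not treat boundary conditions.
\end{rem}

\section{Extensions}

\noindent{\bf A) Degenerate evolution equations.} We now drop (H2) and consider
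\begin{equation}\label{par}
\partial_tu=F[u]\ \text{ in }(0,T]\times\T^d,\qquad u(0,\cdot)=g\in C(\T^d).
\end{equation}
Under (H1) it has a unique continuous viscosity solution $u$ \cite{CIL}. No Harnack inequality is available. Instead we move the correcting points far enough away for the non-monotone term to become a bounded operator, which we then freeze.

We start from any monotone operators, periodic in $x$,
$$M_h^\theta v(x)=\sum_{z\in G_h,\ |z|\le\ell}\pi_z^\theta(x)\big(v(x+z)-v(x)\big),\qquad\pi_z^\theta\ge0,$$
and a time step $\tau$. We assume that $h\le\ell=\ell(h)\to0$ and that, for all smooth $\psi$,
\begin{equation}\label{base}
|(M_h^\theta-L^\theta)\psi(x)|\le C\sum_{i=2}^4\ell^i\max_{|z-x|\le\ell}|D^i\psi(z)|,\qquad\tau\le\ell^2,\qquad\tau\sum_z\pi_z^\theta\le1 .
\end{equation}
If $\sigma^\theta=0$, upwind differences satisfy \eqref{base} with $\ell=h^{1/2}$.

In general one can take $\ell=h^{1/3}$, by a semi-Lagrangian scheme \cite{DJ}. Upwind the drift, and replace $\mathrm{Tr}(a^\theta D^2\psi)$ by the sum, over the columns $\sigma_i$ of $\sigma^\theta(x)$, of
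$$\ell^{-4}\big(I\psi(x+\ell^2\sigma_i)+I\psi(x-\ell^2\sigma_i)-2\psi(x)\big),$$
where $I$ is multilinear interpolation on $G_h$. The error is at most $C\ell^4|D^4\psi|+C(h^2\ell^{-4}+h)|D^2\psi|$, as required.

Write $\delta_\tau v(t)=(v(t+\tau)-v(t))/\tau$. The solution $v_h$ of the monotone scheme
$$\delta_\tau v_h=\si\{M_h^\theta v_h+f^\theta\},\qquad v_h(0)=g,$$
converges uniformly to $u$ \cite{BS}.

Fix $m\ge2$. Take $H\in h\mathbb N$ and $H'\in\tau\mathbb N$, both in $[\ell,2\ell]$, such that $T$ is a multiple of $2mH'$. For small $h$ this can be arranged by reducing $\tau$. Split $[0,T]$ into blocks of length $2mH'$. For a grid time $t$ with $t_*\le t<t_*+2mH'$, where $t_*$ is the start of a block, let
$$\cR(t,x)=[t_*,t_*+2mH']\times\{z\in\R^d:|z-x|\le mH\}.$$
Let $P_{t,x}v$ be the polynomial of degree at most $2m$ in each of the $d+1$ variables which equals $v$ at the points $(t_*+iH',x+Hj)$, $0\le i\le2m$, $|j|\le m$. Set
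$$E^\theta=(L^\theta-\partial_t)-(M_h^\theta-\delta_\tau),\qquad B^\theta v(t,x)=E^\theta(P_{t,x}v)(t,x).$$
The corrected scheme is
\begin{equation}\label{sch2}
\cS[u_h]=0,\quad u_h(0)=g,\qquad\cS[v]:=\delta_\tau v-\si\big\{M_h^\theta v+B^\theta v+f^\theta\big\}.
\end{equation}

\begin{thm}\label{deg}
Assume (H1) and \eqref{base}. For small $h$ the following hold, with $C$ independent of $h$.
\begin{itemize}
\item[(i)] The scheme \eqref{sch2} has a unique solution, and every space-time grid function $v$ satisfies $\|u_h-v\|\le C(\|g-v(0)\|+\|\cS[v]\|)$.
\item[(ii)] $\|u_h-u\|\le C(\|v_h-u\|+\omega(\ell))$, where $\omega$ is the modulus of continuity of $u$. In particular $u_h\to u$ uniformly.
\item[(iii)] If $u\in C^s([0,T]\times\T^d)$ for an integer $4\le s\le2m+1$, then $\|u_h-u\|\le C\ell^s\|u\|_{C^s}$.
\end{itemize}
\end{thm}

\begin{proof}
\underline{Step 1}: Two bounds.

By \eqref{base},
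$$|E^\theta\psi(t,x)|\le C\sum_{i=2}^4\ell^i\max_{\cR(t,x)}|D_{t,x}^i\psi|.$$
By scaling, the derivatives of order $i$ of $P_{t,x}v$ are bounded on $\cR(t,x)$ by $C\ell^{-i}\max_{\cR(t,x)}|v|$. Hence
\begin{equation}\label{B2}
|B^\theta v(t,x)|\le C\max_{\cR(t,x)}|v|,\qquad B^\theta1=0 .
\end{equation}
Now let $\varphi$ be of class $C^s$ on $\cR(t,x)$, and let $\Pi$ be its Taylor polynomial of degree $s-1$ at $(t,x)$. Then $P_{t,x}\Pi=\Pi$, so at $(t,x)$
$$(M_h^\theta-\delta_\tau+B^\theta)\varphi-(L^\theta-\partial_t)\varphi=B^\theta(\varphi-\Pi)-E^\theta(\varphi-\Pi).$$
For $0\le i\le4$, the derivatives of order $i$ of $\varphi-\Pi$ are $O(\ell^{s-i})$ on $\cR(t,x)$. Therefore
\begin{equation}\label{cons2}
\big|(M_h^\theta-\delta_\tau+B^\theta)\varphi-(L^\theta-\partial_t)\varphi\big|(t,x)\le C\ell^s\|\varphi\|_{C^s(\cR(t,x))}.
\end{equation}

\noindent\underline{Step 2}: Existence and stability.

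Suppose $u_h$ is known at the start $t_*$ of a block. Given a function $v$ on the block, freeze the non-monotone term at $B^\theta v$ and run the resulting explicit scheme through the block. The operator $1+\tau M_h^\theta$ is an average, so it does not increase the maximum norm. By \eqref{B2}, the map from $v$ to the output is therefore Lipschitz with constant $2mH'C=O(\ell)$. For small $h$ it is a contraction. This gives existence and uniqueness, block by block.

For $w=u_h-v$ the same argument gives
$$\max_{\rm block}|w|\le\|w(t_*)\|+2mH'\Big(C\max_{\rm block}|w|+\|\cS[v]\|\Big).$$
Hence $\max_{\rm block}|w|\le(1+C\ell)\|w(t_*)\|+C\ell\|\cS[v]\|$. There are at most $C/\ell$ blocks, and (i) follows.

\medskip
\noindent\underline{Step 3}: Error bounds.

By \eqref{B2}, $|\cS[v_h]|\le\sup_\theta|B^\theta v_h|$ is bounded by a constant times the oscillation of $v_h$ on $\cR(t,x)$. This oscillation is at most $2\|v_h-u\|+C\omega(\ell)$. So (ii) follows from (i) with $v=v_h$. Likewise, (iii) follows from (i) with $v=u$ and \eqref{cons2}.
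\end{proof}

\noindent{\bf B) Accuracy in the presence of singularities.} Let $\sigma^\theta=0$, so that \eqref{par} reads
$$\partial_tu=\cH(x,Du),\qquad\cH(x,p)=\si\{b^\theta(x)\cdot p+f^\theta(x)\}.$$
Let $g$ be Lipschitz, and use upwind differences with $\ell=h^{1/2}$. It is classical that $u$ is Lipschitz and that $\|v_h-u\|\le Ch^{1/2}$ \cite{CL,So}. By Theorem \ref{deg}(ii), the corrected scheme keeps this global rate. Solutions generally develop kinks, so Theorem \ref{deg}(iii) rarely applies for large $T$. The next result shows that kinks do not spoil the accuracy along smooth characteristics. The Hamiltonian need not be convex.

\begin{thm}\label{loc}
In this setting, let $\xi:[0,T]\to\R^d$ be a $C^1$ curve and let $4\le s\le2m+1$ be an integer. Assume that $u$ is of class $C^s$ near the graph of $\xi$, that $\cH$ is of class $C^2$ near the points $(\xi(t),Du(t,\xi(t)))$, and that
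$$\dot\xi(t)=-D_p\cH\big(\xi(t),Du(t,\xi(t))\big),\qquad0\le t\le T.$$
Then, for small $h$, $|u_h-u|\le Ch^{s/2}$ at the grid points of a fixed neighbourhood of the graph of $\xi$.
\end{thm}

\begin{proof}
\underline{Step 1}: A barrier.

Choose $\varrho\in(0,1/8)$ so small that the following holds in the closed tube $|x-\xi(t)|_2\le2\varrho$: $u$ is $C^s$, and $\cH$ is $C^2$ at $(x,Du(t,x)+p)$ for $|p|\le\varrho$. The field $V(t,x)=-D_p\cH(x,Du(t,x))$ is $C^1$ in the tube, so $\xi$ is $C^2$. Let $K_0$ be twice the Lipschitz constant of $V$ in $x$.

Let $\chi$ be smooth and periodic, equal to $|z|_2^2$ for $|z|_2\le2\varrho$, and at least $\varrho^2$ at Euclidean distance $\varrho$ or more from $\Z^d$. Put $\varepsilon=\varrho^2/(2T)$ and
$$\phi(t,x)=e^{K_0t}\chi(x-\xi(t))+\varepsilon t-\varrho^2 .$$
Then $\phi\le-\varrho^2/2$ on the graph of $\xi$. Modulo $\Z^d$, the inequality $\phi<0$ implies $|x-\xi(t)|_2<\varrho$. In the tube, with $z=x-\xi(t)$,
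\begin{equation}\label{phi}
\partial_t\phi+V\cdot D\phi=e^{K_0t}\Big(K_0|z|_2^2+2z\cdot\big(V(t,x)-V(t,\xi(t))\big)\Big)+\varepsilon\ge\varepsilon .
\end{equation}

Let $w=u_h-u$, and fix $C'>0$ such that $\|w\|\le\eta:=C'\ell$. Let $\delta=\sqrt\eta$. For a constant $K$ to be chosen, set
$$\Psi=\Psi_1+\Psi_2,\qquad\Psi_1=e^{Kt}\ell^s,\qquad\Psi_2=\eta e^{\phi/\delta}.$$
Since $\ell/\delta\to0$, for small $h$ each of $\Psi_1,\Psi_2$ varies by at most a factor $2$ on any box $\cR(t,x)$. For upwind differences, $E^\theta$ is bounded by $C\ell^2$ times the second derivatives. So, for small $h$,
$$|E^\theta\Psi|\le C\ell^2\big(K^2\Psi_1+\delta^{-2}\Psi_2\big)\le\Psi .$$

\noindent\underline{Step 2}: We show that $|w|\le\Psi$.

Suppose that $\mu:=\max|w|/\Psi>1$. Since $w(0)=0$, the maximum is attained at a grid point of the form $(t+\tau,x)$. Assume that $w=\mu\Psi$ there; the other sign is symmetric. At this point $\mu\Psi_2\le\eta$, so $\phi<0$. Hence, for small $h$, the box $\cR(t,x)$ lies in the tube (modulo $\Z^d$), and $\mu\Psi_2(t,x)\le2\eta$.

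We have $u_h\le u+\mu\Psi$ on the grid, with equality at $(t+\tau,x)$. We use this in the monotone part $1+\tau M_h^\theta$ of the scheme, and leave the other part on $u_h=u+w$. At $(t,x)$ we get
$$0\le\si\big\{(M_h^\theta-\delta_\tau+B^\theta)u+\mu(M_h^\theta-\delta_\tau)\Psi+B^\theta w+f^\theta\big\}.$$
By \eqref{B2}, $|B^\theta w|\le C\mu\Psi$. Here and below, $C$ is independent of $K$ and $h$. Using \eqref{cons2}, the bound on $E^\theta\Psi$, and $\ell^s\le\mu\Psi$, we obtain
$$\partial_tu+\mu\partial_t\Psi\le\cH(x,Du+\mu D\Psi)+C\mu\Psi .$$
Now $|\mu D\Psi|\le C\mu\Psi_2/\delta\le C\delta$, and so $|\mu D\Psi|^2\le C\mu\Psi_2$. Expanding $\cH$ and using $\partial_tu=\cH(x,Du)$ yields
$$\partial_t\Psi+V\cdot D\Psi\le C\Psi .$$
By \eqref{phi}, the left-hand side is at least $K\Psi_1+\varepsilon\delta^{-1}\Psi_2$. This is a contradiction if $K>C$ and $h$ is small.

Finally, where $\phi\le-\varrho^2/4$ we have $\Psi_2\le\eta e^{-\varrho^2/(4\delta)}\le\ell^s$ for small $h$. On this neighbourhood of the graph, $|w|\le(e^{KT}+1)h^{s/2}$.
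\end{proof}

\section*{Appendix: Proof of Proposition \ref{cex}}

We first build a grid function whose vectors of second differences are pairwise incomparable, and then fit an equation to it. The second step follows the way Nadirashvili and Vl\u adu\c t construct equations from their solutions \cite{NV}.

A formula of order higher than two satisfies $\sum\pi_j=0$, $\sum\pi_jj^2=2$ and $\sum\pi_jj^4=0$. So the $\pi_j$ with $j\ne0$ take both signs, and
$$|\pi_0|<\sum_{j\ne0}|\pi_j| .$$
Let $n>2J$ be a prime and $d=n-1$. For $\phi:\Z/n\Z\to\{-1,1\}$ and $\alpha\in\Z/n\Z$, define $\zeta(\alpha)\in\R^d$ by
$$\zeta_i(\alpha)=\sum_{|j|\le J}\pi_j\,\phi(\alpha+ji),\qquad1\le i\le d .$$

\noindent\underline{Step 1}: For large $n$ there is $\phi$ such that
\begin{equation}\tag{A.1}\label{anti}
\text{for all }\alpha\ne\beta\text{ there is }i\text{ with }\zeta_i(\alpha)>0>\zeta_i(\beta).
\end{equation}

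Choose the values of $\phi$ independently and uniformly, and fix $\alpha\ne\beta$. An index $i$ satisfies \eqref{anti} as soon as
$$\phi(\alpha+ji)=\mathrm{sgn}\,\pi_j\quad\text{and}\quad\phi(\beta+ji)=-\mathrm{sgn}\,\pi_j\qquad\text{for }0<|j|\le J,$$
with the convention $\mathrm{sgn}\,0=1$. Let $Z_i=\{\alpha+ji,\ \beta+ji:0<|j|\le J\}$. For all but at most $4J$ indices $i$, the set $Z_i$ has $4J$ elements, and the event above has probability $2^{-4J}$.

Each residue belongs to at most $4J$ of the sets $Z_i$, so each $Z_i$ meets at most $16J^2$ of them, itself included. We can therefore select at least $(n-1-4J)/(16J^2)$ pairwise disjoint sets of full size. The corresponding events are independent. So \eqref{anti} fails with probability at most
$$n^2\big(1-2^{-4J}\big)^{(n-1-4J)/(16J^2)},$$
which is less than $1$ for large $n$.

\medskip
\noindent\underline{Step 2}: The equation.

Fix such a $\phi$. It is not constant, and by \eqref{anti} each $\zeta(\alpha)$ has coordinates of both signs. So we can choose vectors $a^{\alpha\beta}\in(0,\infty)^d$ and numbers $f^{\alpha\beta}$ with
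\begin{align*}
a^{\alpha\beta}\cdot\zeta(\alpha)>0>a^{\alpha\beta}\cdot\zeta(\beta),&\qquad f^{\alpha\beta}=0\qquad(\alpha\ne\beta),\\
a^{\alpha\alpha}\cdot\zeta(\alpha)=0,&\qquad f^{\alpha\alpha}=\phi(\alpha).
\end{align*}
Since $\max_\alpha\min(0,\phi(\alpha))=0$, the viscosity solution of \eqref{cexeq} is $u=0$.

Let $1/h$ be a multiple of $n$. For $x\in G_h$, let $\iota(x)$ be the residue of $\sum_iix_i/h$ modulo $n$, and set $u_h(x)=\phi(\iota(x))$. This is a grid function, and its vector of discrete second derivatives at $x$ is $h^{-2}\zeta(\iota(x))$.

For small $h$, the minimum over $\beta$ in the scheme equals $\phi(\iota(x))$ when $\alpha=\iota(x)$. For any other $\alpha$, the choice $\beta=\iota(x)$ makes it smaller than $-1$. Hence $u_h$ solves the scheme, and $|u_h|\equiv1$. \qed

\end{document}
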